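\documentclass[aps,floatfix,twocolumn,pra]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Locking of Direct and Induced Density Gradients in a Confined Fermion Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A chemical potential gradient which acts on only one species of the square lattice Hubbard model induces an opposite density gradient in the other. Simulations have suggested that the two become equal in magnitude above an interaction strength $U_*$. We treat this locking rigorously. On large lattices at low temperature, $U_*$ is exactly the bandwidth $8t$ wherever the applied potential exceeds $4t$ in magnitude. For every fixed nonzero gradient we obtain the large-lattice limit of the induced edge-to-edge density difference in closed form, at all $U$ and $T$. It equals the direct one if and only if $T=0$ and $U\ge 8t$. For $U>17.42\,t$ the densities lock at every site, for a slowly varying potential of any size and shape, with explicit gradient and thermal corrections. The same argument lowers the repulsion needed for a rigorous Mott gap, previously $19.31\,t$. On a finite lattice at $T>0$ the two gradients are never exactly equal, and for weak gradients the mean field relation between them is a lower bound on the induced one.
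\end{abstract}

\maketitle

\section{Introduction}

Optical lattice experiments can subject two fermionic species to different forces. A spin-dependent tilt has been used to prepare the spin textures from which transport coefficients of a Mott insulator were measured\cite{nichols19}, and the breaking of pairs by such a tilt has been studied numerically in attractive chains\cite{dobrzyniecki26}. The basic equilibrium question is how closely interactions make one species follow the other.

Batrouni and Scalettar\cite{batrouni17} addressed it with determinant Quantum Monte Carlo, applying a gradient $A$ to the up spins alone. Their main finding was that the induced down spin gradient matches the direct one for $U>U_*$. On a $12\times12$ lattice at $T=t/4$ they obtained $U_*\approx6t$, with a weak dependence on $A$. They also observed that at smaller $U$ the induced gradient levels off, as $A$ grows, at an incomplete value.

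Equal and opposite gradients mean a flat total density, so the effect is a form of Mott incompressibility. Kubo and Kishi\cite{kubo90} bounded the charge susceptibility at half-filling by a multiple of $1/U$. That it vanishes at strong coupling in two dimensions was proved only recently, by Grover\cite{grover26}, with a world line argument related to that of Ref.~\cite{aizenman04}. On the square lattice with a uniform Zeeman energy $B$, and for $U/2+|B|>4(1+\sqrt2)t$, his theorem keeps the ground state half-filled while $\mu^2<(U/2+|B|-4t)^2-32t^2$. Here $\mu$ is measured from the particle-hole symmetric point. A {\it uniform} potential $v$ on the up spins has $\mu=B=v/2$, and is therefore covered when $U>8t$ and
\begin{equation}
(U-8t)(U-8t+2|v|)>128\,t^2 .
\label{grover}
\end{equation}
This requires $U>8(1+\sqrt2)t\approx19.31\,t$ at $v=0$ and $U>16t$ at $|v|=4t$. It approaches $U>8t$ only as $|v|\to\infty$.

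Here we treat the inhomogeneous system itself, without a local density approximation. The results are as follows. (i) Where the potential exceeds $4t$, the threshold is exactly $U_*=8t$. At the lower end of this range, that is half the value given by Eq.~(\ref{grover}). (ii) The plateau of the induced edge-to-edge difference is an explicit integral, which reaches unity precisely when $T=0$ and $U\ge8t$. (iii) For $U>17.42\,t$ locking holds site by site for every slowly varying potential, including in the antiferromagnetic center. This goes beyond Eq.~(\ref{grover}) even at $v=0$. (iv) At finite size and temperature, the mismatch of the gradients is strictly positive and is bounded above for every $U>0$.

\section{Model and Methodology}

The Hamiltonian is
\begin{align}
H&=K+U\sum_i\big(n_{i\up}-\tfrac12\big)\big(n_{i\dn}-\tfrac12\big)-\sum_i v_i\,n_{i\up},
\nonumber\\
K&=\sum_{\langle ij\rangle}K_{ij},\quad
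K_{ij}=-t\sum_\sigma\big(c^\dagger_{i\sigma}c_{j\sigma}+{\rm h.c.}\big),
\end{align}
with $t,U>0$. The sites $i=(x,y)$ form an $n\times n$ lattice $\Lambda$, open along $x=0,\dots,n-1$ and periodic along $y$. We take $n\ge4$ even, so that $\Lambda$ is bipartite, and write $(-1)^i=(-1)^{x+y}$. Except in Sec.~\ref{sec:all}, where $v_i$ is general,
\begin{equation}
v_i=v(x)=A\Big(x-\frac{n-1}{2}\Big),\qquad A>0 .
\end{equation}
Averages are grand canonical at $T=1/\beta$, and $T=0$ means $\beta\to\infty$ at fixed $n$.

Let $\rho_\sigma(x)$ be the density in column $x$, and define
\begin{equation}
q_i=n_{i\up}+n_{i\dn}-1,\quad q(x)=\rho_\up(x)+\rho_\dn(x)-1 .
\end{equation}
A particle-hole transformation of both species, combined with a reflection, gives $\rho_\sigma(n-1-x)=1-\rho_\sigma(x)$. It is thus enough to study the side where $v>0$. The edge-to-edge differences $d\rho_\up=\rho_\up(n-1)-\rho_\up(0)$ and $d\rho_\dn=\rho_\dn(0)-\rho_\dn(n-1)$ obey
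\begin{equation}
d\rho_\up-d\rho_\dn=2q(n-1).
\label{edge}
\end{equation}

To define $U_*$ we use the scaling of Ref.~\cite{batrouni17}, in which the potential drop $\delta\mu=A(n-1)$ is fixed. Let $0\le v_1<\delta\mu/2$. The zone $|v(x)|\ge v_1$ is {\it locked} if $q(x)\to0$ uniformly on it as $n\to\infty$ and $T\to0$. Then $U_*(v_1)$ is the infimum of those $U_0$ for which the zone is locked at all $U>U_0$.

After adding a constant, $H=K+\sum_ih_i$ with
\begin{equation}
h_i=\frac U2q_i^2-v_i\big(n_{i\up}-\tfrac12\big)+\frac{|v_i|}{2}.
\end{equation}
The singly occupied states of a site have energies $0$ and $|v_i|$. A doublon ($q_i=1$) and a hole ($q_i=-1$) have energies
\begin{equation}
\epsilon_i^\pm=\tfrac12\big(U+|v_i|\mp v_i\big)\ge\tfrac12U ,
\label{eps}
\end{equation}
however large $v_i$ is. For $X\subset\Lambda$, we write $H_X$ and $K_X$ for the terms of $H$ and $K$ lying entirely in $X$.

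We also use the fermions $a_i=c_{i\dn}$ and $b_i=(-1)^ic^\dagger_{i\up}$. Both have hopping amplitude $-t$, and their vacuum is the fully up-polarized state. In these variables $q_i=n_{ia}-n_{ib}$, and $h_i=\frac U2q_i^2+v_in_{ib}$ where $v_i\ge0$.

\section{Results- Locking Threshold}

\begin{theorem}\label{thm:threshold}
(a) Let $v_0>4t$. There is a constant $C$, depending only on $v_0/t$, with the following property. If $U\ge8t$, $\ell\ge1$ is an integer and $T\le t/\ell^2$, then every column with $v(x-\ell)\ge v_0$ satisfies
\begin{equation}
|q(x)|\le\rho_\dn(x)+1-\rho_\up(x)\le C\,\ell^{-1/18}.
\end{equation}
(b) Let $U<8t$. The mean $\bar q$ of $q(x)$ over any $\ell\ge2$ consecutive columns on which $v\ge12t-U$ satisfies
\begin{equation}
\bar q\ge\frac{8t-U}{16\pi t}-C'\,\frac{t/\ell+T}{8t-U},
\label{unlocked}
\end{equation}
with an absolute constant $C'$.

Consequently $U_*(v_1)=8t$ whenever $4t<v_1<\delta\mu/2$.
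\end{theorem}

The proof starts from an operator inequality at the point $U=8t$, $v=4t$. Bounding a Hamiltonian by a sum over clusters goes back to Anderson\cite{anderson51}, and has been used to find exact ground states of extended Hubbard models\cite{strack94,deboer95}. For a plaquette $\square$, set
\begin{equation}
h_i^*=4t\,q_i^2+4t\,n_{ib},\qquad
G_\square=K_\square+\frac12\sum_{i\in\square}h_i^* .
\end{equation}

\begin{lemma}\label{lem:plaq}
$G_\square\ge0$. For a strip $\Sigma$ of at least two consecutive columns,
\begin{equation}
H^*_\Sigma\equiv K_\Sigma+\sum_{i\in\Sigma}h^*_i\ \ge\ \frac12\sum_{\square\subset\Sigma}G_\square .
\end{equation}
\end{lemma}

\begin{proof}
On the plaquette let $N_a,N_b$ be the particle numbers and $D=\sum_in_{ia}n_{ib}$. Let $E_a=t\sum_{\langle ij\rangle}(a_i-a_j)^\dagger(a_i-a_j)$, and define $E_b$ likewise. Then
\begin{equation}
G_\square=E_a+E_b+2tN_b-4tD .
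\end{equation}
The one-particle levels of $E_a$ are $k_p=2t(1-\cos p)$, that is, $0,2t,2t,4t$. By the exclusion principle $E_a\ge tN_a$ when $N_a\ge2$, and similarly for $b$. Also $D\le m\equiv\min(N_a,N_b)$.

If $m=0$, positivity is immediate. If $m\ge2$, then $E_a+E_b+2tN_b\ge4tm$. If $m=1$ and one of the two numbers is at least $2$, then $E_a+E_b\ge2t$ and $2tN_b\ge2t$, which suffices.

There remains $N_a=N_b=1$. At total momentum $P$, the operator $D$ is the rank-one projector onto the uniform superposition of the four states $(p,P-p)$. Positivity is therefore equivalent to
\begin{equation}
\sum_p\frac{t}{k_p+k_{P-p}+2t}\le1 .
\end{equation}
The sum equals $14/15$, $3/4$ and $2/3$ for $P=0$, $\pm\pi/2$ and $\pi$. Hence $G_\square\ge0$.

The difference $H^*_\Sigma-\frac12\sum G_\square$ consists of a term $\frac12(K_X+\sum_{i\in X}h_i^*)$ for each of the two boundary columns $X$. Since $K_X\ge-2t\sum_{i\in X}(n_{ia}+n_{ib})$, each such term is at least $t\sum_{i\in X}(n_{ia}+3n_{ib}-4n_{ia}n_{ib})\ge0$.
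\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Let $\Sigma$ consist of the columns $x_1,\dots,x_2$, with $x_1<x_2$ and $v(x_1)>0$. Put $g=U/2-4t$, so that
\begin{equation}
H_\Sigma=H^*_\Sigma+g\sum_{i\in\Sigma}q_i^2+\sum_{i\in\Sigma}(v_i-4t)\,n_{ib}.
\label{split}
\end{equation}
Write $\nu(x)=\langle n_{ia}+n_{ib}\rangle=\rho_\dn(x)+1-\rho_\up(x)$. Clearly $|q(x)|\le\nu(x)\le2$.

We first bound $\langle H_\Sigma\rangle$ from above. Form a trial state by keeping the reduced Gibbs state outside $\Sigma$ and putting a pure state $\phi$ of definite particle number inside. Bonds which leave $\Sigma$ then have zero energy. By subadditivity the entropy drops by at most $|\Sigma|\ln4$. In the Gibbs state, the Schwarz inequality gives $|\langle K_{ij}\rangle|\le2t(\langle n_{ia}\rangle^{1/2}+\langle n_{ib}\rangle^{1/2})\le3t\sqrt{\nu(x)}$ for $i$ in column $x$. The Gibbs state minimizes the free energy, so
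\begin{align}
\langle H_\Sigma\rangle\le{}&\langle\phi|H_\Sigma|\phi\rangle+T|\Sigma|\ln4
\nonumber\\
&+3tn\big(\sqrt{\nu(x_1)}+\sqrt{\nu(x_2)}\big).
\label{compare}
\end{align}
The term in $\nu(x_2)$ is absent when $x_2=n-1$.

(a) Now $g\ge0$. Suppose $v(x_1)\ge v_0$. By Eq.~(\ref{split}) and Lemma~\ref{lem:plaq}, $H_\Sigma$ is at least the sum over plaquettes of $\frac12G_\square+\frac14(v_0-4t)N_b$. This operator is nonnegative, and a vector in its kernel is annihilated by $N_b$, and hence by $E_a$. The plaquette space is finite dimensional, so the operator is at least $c\,(E_a+tN_b)$, with $c>0$ depending only on $v_0/t$. Define, for $i$ in column $x$,
\begin{equation}
e(x)=\big\langle(a_i-a_{i+\hat y})^\dagger(a_i-a_{i+\hat y})+n_{ib}\big\rangle .
\end{equation}
Take for $\phi$ the polarized state, whose energy is zero. Equation~(\ref{compare}) becomes
\begin{align}
c\sum_{x'=x_1}^{x_2}e(x')\le{}&3\sqrt{\nu(x_1)}+3\sqrt{\nu(x_2)}
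\nonumber\\
&+(T/t)(x_2-x_1+1)\ln4 .
\label{strip}
\end{align}

At $U=8t$ a down fermion can be added at no cost in energy, so we use the exclusion principle to control $\nu$ by $e$. Fourier transform along a column and let $0<s\le1$. At most $ns+1$ modes have $|p|\le\pi s$. Each of the others enters $e$ with weight $4\sin^2(p/2)\ge4s^2$. Thus $\langle n_{ia}\rangle\le s+1/n+e/4s^2$. Choosing $s=e^{1/3}$ when $e\le1$, and using $\nu\le2$ otherwise,
\begin{equation}
\nu(x)\le3\,e(x)^{1/3}+1/n .
\label{pauli}
\end{equation}

Apply Eq.~(\ref{strip}) to the columns from $x-\ell$ to $\min(x+\ell,n-1)$. Their total $\sum e$ is bounded by a constant. Hence there is $x_1\in[x-\ell,x-1]$ with $e(x_1)\le C/\ell$. If $x+\ell\le n-1$, there is also $x_2\in[x+1,x+\ell]$ with $e(x_2)\le C/\ell$. Otherwise take $x_2=n-1$. Since $n>\ell$, Eq.~(\ref{pauli}) gives $\nu\le C\ell^{-1/3}$ at each cut of this smaller strip. A second use of Eq.~(\ref{strip}) yields $e(x)\le C\ell^{-1/6}$, and Eq.~(\ref{pauli}) then yields $\nu(x)\le C\ell^{-1/18}$.

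(b) Now $g<0$. We have $q_i^2\le q_i+2n_{ib}$, and $v_i-4t+2g\ge0$ by hypothesis. Equation~(\ref{split}) and Lemma~\ref{lem:plaq} give
\begin{equation}
H_\Sigma\ge g\sum_{i\in\Sigma}q_i .
\end{equation}
Take for $\phi$ the state with no $b$ fermions and with all negative levels of the $a$ fermions filled. These levels are $g+k({\bf p})$, where $k({\bf p})=2t(2-\cos p_x-\cos p_y)\le t|{\bf p}|^2$. Up to a Riemann sum error $O(t/\ell)$, the energy per site is
\begin{equation}
-\int\frac{d^2p}{(2\pi)^2}\max\big(|g|-k({\bf p}),0\big)\le-\frac{g^2}{8\pi t}.
\end{equation}
Here we used that the disk $t|{\bf p}|^2\le|g|$ lies inside the Brillouin zone. Equation~(\ref{compare}) now reads $g\bar q\le-g^2/8\pi t+O(t/\ell+T)$. Division by $g$ gives Eq.~(\ref{unlocked}).

For the last statement choose $4t<v_0<v_1$. At fixed $\delta\mu$ we have $A\to0$. If $U\ge8t$, part (a) applies throughout the zone $v\ge v_1$ with $\ell\to\infty$. If $12t-v_1\le U<8t$, part (b) shows that the zone is not locked.
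\end{proof}

Part (a) also accounts for the ferromagnetic edges reported in Ref.~\cite{batrouni17}, in the regime where it applies. In the locked zone the state is locally fully polarized, so the Pauli spin correlator between two sites, averaged over the three spin directions, tends to $1/3$.

\section{Results- Edge Densities}

We next hold $A$ fixed instead of $\delta\mu$. The edge-to-edge differences can then be computed for all $U$ and $T$.

\begin{theorem}\label{thm:edge}
Fix $U>0$ and $T\ge0$. Let $n\to\infty$ with $An\to\infty$, for example at fixed $A$. Then $d\rho_\up\to1$ and $d\rho_\dn\to{\cal P}(U,T)$, where
\begin{equation}
{\cal P}=\int_0^\pi\!dp_x\int_{-\pi}^{\pi}\!dp_y\,\frac{\sin^2p_x}{\pi^2}\,\tanh\frac{\xi_{\bf p}}{2T}
\label{plateau}
\end{equation}
and $\xi_{\bf p}=U/2-2t\cos p_x-2t\cos p_y$. At $T=0$ the hyperbolic tangent is replaced by the sign of $\xi_{\bf p}$. In particular, ${\cal P}=1$ if and only if $T=0$ and $U\ge8t$.
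\end{theorem}

\begin{proof}
Give operators the semidefinite inner product $(X,Y)=\langle X^\dagger Y+YX^\dagger\rangle$, and let ${\cal L}X=[X,H]$. Expansion in eigenstates of $H$ shows that ${\cal L}$ is self-adjoint and that
\begin{equation}
\langle n_{i\sigma}\rangle=\int f(\omega)\,dm_{i\sigma}(\omega).
\label{spectral}
\end{equation}
Here $f$ is the Fermi function, with $f(0)=1/2$ at $T=0$, and $m_{i\sigma}$ is the spectral probability measure of ${\cal L}$ in the vector $c_{i\sigma}$.

The equation of motion gives $\|({\cal L}+v_i)c_{i\up}\|\le2t+U/2$. For $v_i>0$, Chebyshev's inequality implies
\begin{equation}
1-\langle n_{i\up}\rangle\le(4t+U)^2/v_i^2+f(v_i/2).
\label{upfull}
\end{equation}
Thus $\rho_\up\to1$ within any fixed distance of the edge $x=n-1$, and $d\rho_\up\to1$.

Let $\hat h$ be the one-particle hopping matrix plus $U/2$. The map $Ju=\sum_ju_jc_{j\dn}$ is an isometry, and
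\begin{equation}
({\cal L}J-J\hat h)u=-U\sum_ju_j(1-n_{j\up})\,c_{j\dn}.
\end{equation}
Terms with different $j$ are orthogonal. Let $i$ be an edge site, $z$ nonreal, and $u=(\hat h-z)^{-1}\delta_i$. The resolvent identity gives
\begin{equation}
\Big|\int\frac{dm_{i\dn}(\omega)}{\omega-z}-u_i\Big|^2
\le\frac{U^2}{|{\rm Im}\,z|^2}\sum_j|u_j|^2\big(1-\langle n_{j\up}\rangle\big).
\end{equation}
For $|z|>8t+U$, the Neumann series shows that the part of $u$ at distance $\ge d$ from $i$ has norm at most $2^{1-d}/|z|$, uniformly in $n$. By Eq.~(\ref{upfull}) the right side tends to zero.

The eigenfunctions of $\hat h$ are standing waves along $x$ and plane waves along $y$. Hence $u_i$ tends to the Stieltjes transform of the distribution of $\xi_{\bf p}$ under the probability measure $\pi^{-2}\sin^2p_x\,dp_xdp_y$. Convergence of the transforms on an open set implies that $m_{i\dn}$ converges weakly to this distribution. The limit has no atoms, so Eq.~(\ref{spectral}) converges even at $T=0$. Finally, $d\rho_\dn=1-2\rho_\dn(n-1)$ and $1-2f(\xi)=\tanh(\xi/2T)$.
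\end{proof}

In this limit the threshold does not depend on $A$ at all. Expanding about ${\bf p}=0$ gives the approach to locking,
\begin{align}
1-{\cal P}(U,0)&\sim\frac{(8t-U)^2}{16\pi t^2}&&(U\uparrow8t),
\nonumber\\
1-{\cal P}(U,T)&\sim\frac{T^2}{2\pi t^2}\,e^{-(U-8t)/2T}&&(U>8t,\ T\to0).
\end{align}

\section{Results- Locking at Every Site}
\label{sec:all}

Near the center of the lattice the spins are not polarized, and a different argument is needed. Define
\begin{equation}
\lambda=2+2\sqrt{7+3\sqrt2}\approx8.706,\qquad \Delta=\frac U2-\lambda t .
\end{equation}

\begin{theorem}\label{thm:local}
Let $U>2\lambda t\approx17.412\,t$. Let $v_i$ be any real potential with $|v_i-v_j|\le A$ on every bond. Then, for every $n$, $T$ and site $i$,
\begin{equation}
|\langle q_i\rangle|\le\frac{376\,t^2A}{\Delta^3}+4\Big(1+\frac{9t}{T}\Big)e^{-\Delta/T}.
\label{local}
\end{equation}
Moreover, every state with $n^2+Q$ fermions lies at least $\Delta|Q|$ above the ground state.
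\end{theorem}

The last term of Eq.~(\ref{local}) is zero at $T=0$. The theorem implies $U_*(v_1)\le2\lambda t$ for all $v_1$ and $\delta\mu$. By Eq.~(\ref{edge}), it also gives $d\rho_\up-d\rho_\dn=O(1/n)$ at $T=0$ and fixed $\delta\mu$.

Step 1 below, and the passage from winding curves to a gap in Step 5, are Grover's\cite{grover26}. We repeat them for a nonuniform potential. Step 2 supplies the cancellation which makes the estimate local, and Step 3 lowers the threshold.

\begin{proof}
It suffices to consider $T>0$.

{\it Step 1: Weight of a curve.} Expand $Z=\Tr e^{-\beta H}$ in $K$, in the occupation basis. The result is an absolutely convergent sum over hopping histories, periodic in imaginary time. A hop either moves a doublon or a hole, or else creates or annihilates one of each. Call a hop of the second kind a {\it turn}. Orient doublons forward in time and holes backward. Their world lines then form disjoint, closed, oriented curves.

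Fix a curve $\gamma$ with $r$ hops. These cut the time circle into intervals of lengths $\theta_1,\dots,\theta_r$. During interval $k$ the curve occupies a set of sites $S_k$, and no hop touches $S_k$. Let $P_k$ project onto its doublons and holes there. The total weight of the histories containing $\gamma$ is
\begin{align}
W(\gamma)&=e^{-I(\gamma)}\,\Tr\prod_{k}V_k\,P_ke^{-\theta_kH_{\Lambda\setminus S_k}},
\nonumber\\
V_k&=-P_{k+1}K_{ij}P_k .
\label{weight}
\end{align}
The product is time ordered, $P_{r+1}=P_1$, and $\langle ij\rangle$ is the bond of hop $k$. The exponent $I(\gamma)$ is the integral of $\epsilon^\pm$ over the segments of $\gamma$. For $r=0$ there is one interval of length $\beta$ and no $V_k$.

By Eq.~(\ref{eps}), $I(\gamma)\ge UL/2$, where $L$ is the total duration of the segments. A move has $\|V_k\|=t$. A turn connects a given doublon-hole pair to two spin configurations, so $\|V_k\|=\sqrt2\,t$.

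Compress $H$ to the subspace in which each site of $S_k$ is in its singly occupied state of zero energy. The result is $H_{\Lambda\setminus S_k}$, so Peierls' inequality gives $\Tr P_ke^{-\beta H_{\Lambda\setminus S_k}}\le Z$. H\"older's inequality for traces, with exponents $\beta/\theta_k$, now yields
\begin{equation}
|W(\gamma)|/Z\le t^r\,(\sqrt2)^{\#{\rm turns}}\,e^{-UL/2}\equiv M(\gamma).
\label{holder}
\end{equation}

{\it Step 2: Reversal of one curve.} Let $\bar\gamma$ be $\gamma$ with doublons and holes interchanged. We claim that the trace in Eq.~(\ref{weight}) is the same for both curves.

With $\eta_i=(-1)^ic^\dagger_{i\up}c^\dagger_{i\dn}$, define the unitary $R_i=\exp[\frac\pi2(\eta_i-\eta_i^\dagger)]$. It exchanges the empty and doubly occupied states up to a sign. It is the identity on singly occupied states, and commutes with all operators on other sites. Since $[\eta_i+\eta_j,K_{ij}]=0$, which is the pseudospin symmetry of the hopping\cite{yang90}, the product $R_iR_j$ commutes with $K_{ij}$.

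Write $R_S=\prod_{i\in S}R_i$. For hop $k$, let $X=S_k\cup\{i,j\}=S_{k+1}\cup\{i,j\}$. The sites of $X\setminus S_k$ are singly occupied just before the hop, and those of $X\setminus S_{k+1}$ just after it. Therefore
\begin{equation}
R_{S_{k+1}}V_kR_{S_k}^\dagger=R_XV_kR_X^\dagger=-\bar P_{k+1}K_{ij}\bar P_k ,
\end{equation}
where $\bar P_k=R_{S_k}P_kR_{S_k}^\dagger$ are the projectors of $\bar\gamma$. Because $R_{S_k}$ commutes with $H_{\Lambda\setminus S_k}$, the unitaries cancel around the trace. This proves the claim.

The two weights thus differ only by the positive factor $e^\Phi$, where $\Phi=I(\bar\gamma)-I(\gamma)=\oint_\gamma v\,d\tau$ and $d\tau$ is negative on hole segments. Both obey Eq.~(\ref{holder}), so
\begin{equation}
|W(\gamma)-W(\bar\gamma)|/Z\le M(\gamma)\min(1,|\Phi|).
\label{difference}
\end{equation}
Let $\int_i d\gamma$ denote the sum and integral over curves which have a doublon on site $i$ at time zero. The curves with a hole there are their reversals, and hence
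\begin{equation}
\langle q_i\rangle=\frac1Z\int_i d\gamma\,\big[W(\gamma)-W(\bar\gamma)\big].
\label{qi}
\end{equation}

{\it Step 3: Counting curves.} Now number the hops $1,\dots,r$ in their order along the curve, starting from $(i,0)$. Hop $j$ joins segments $j-1$ and $j$. Segment $j$ lies on site $i_j$ and has duration $s_j$, with $i_0=i_r=i$. A curve is specified by $s_0,\dots,s_{r-1}$, by which hops are turns, and by its spatial steps. The last duration $s_r$ is fixed by closure. The change of variables from hopping times to $s_0,\dots,s_{r-1}$ has unit Jacobian. There is no curve with $r=1$.

Suppose hop $j$ is a turn, with $2\le j\le r-1$. Segments $j-1$ and $j$ then extend in the same time direction from that hop. If $s_j<s_{j-1}$, hop $j+1$ occurs during the interior of segment $j-1$. It cannot touch that site, so $i_{j+1}\ne i_{j-1}$. If $s_{j-1}<s_j$, then $i_{j-2}\ne i_j$ for the same reason. Ties have measure zero. Thus the step which leaves the shorter segment cannot undo the step which entered it.

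Turns whose labels differ by at least two constrain different segments. For fixed durations and fixed positions of the turns, $m$ such turns leave at most $4^r(3/4)^m$ sequences of spatial steps.

Select the turns by scanning hops $2,\dots,r-1$ in order, and skipping one hop after each selected turn. Let $B_k$ be the sum of $4^k(\sqrt2)^{\#{\rm turns}}(3/4)^m$ over all patterns of moves and turns on $k$ hops. Then $B_0=1$ and $B_1=4+3\sqrt2$. Conditioning on the first hop gives
\begin{equation}
B_k=4B_{k-1}+3\sqrt2\,(4+4\sqrt2)\,B_{k-2}.
\end{equation}
Since $\lambda^2=4\lambda+24+12\sqrt2$ and $B_1<\lambda$, induction gives $B_k\le\lambda^k$. The first and last hops contribute $(4+4\sqrt2)^2<94$. For $r\ge2$ and fixed $s_0,\dots,s_{r-1}$, we conclude that
\begin{equation}
\sum_{\rm patterns,\ steps}(\sqrt2)^{\#{\rm turns}}\le94\,\lambda^{r-2}.
\label{count}
\end{equation}

{\it Step 4: Summation.} Put $L'=s_0+\dots+s_{r-1}\le L$, and let $w$ be the winding number of $\gamma$ around the time circle.

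If $w=0$, the signed durations add to zero. Hence $s_r\le L'$, and we may subtract $v_i$ from $v$ in $\Phi$. Every site of the curve is within $r/2$ steps of $i$, so $|\Phi|\le ArL/2\le ArL'$. We also have $\int d^rs\,L'e^{-UL'/2}=r(2/U)^{r+1}$. By Eqs.~(\ref{difference}) and (\ref{count}), these curves contribute to $|\langle q_i\rangle|$ at most
\begin{equation}
94A\sum_{r\ge2}r^2\lambda^{r-2}t^r\Big(\frac2U\Big)^{r+1}\le\frac{376\,t^2A}{\Delta^3}.
\end{equation}
Here we used $\sum_{k\ge0}(k+2)^2y^k\le4/(1-y)^3$ with $y=2\lambda t/U$.

If $w\ne0$, then $L\ge\beta$. For $0<\kappa<\Delta$ this gives $e^{-UL/2}\le e^{-\kappa\beta}e^{-(U/2-\kappa)L'}$. Since $94/\lambda^2<5/4$, these curves, including the one with $r=0$, satisfy
\begin{equation}
\int_{i,\,w\ne0}d\gamma\,M(\gamma)\le\frac54\,e^{-\kappa\beta}\,\frac{U/2-\kappa}{\Delta-\kappa}.
\label{winding}
\end{equation}
For $T<\Delta$, choose $\kappa=\Delta-T$. The right side becomes $\frac54e\,(1+\lambda t/T)\,e^{-\Delta/T}$, which proves Eq.~(\ref{local}). For $T\ge\Delta$ that bound exceeds one and holds trivially.

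{\it Step 5: The gap.} Add $-\mu Q$ to $H$, where $Q=\sum_iq_i$ and $|\mu|<\Delta$. Steps 1 to 3 and Eq.~(\ref{winding}) remain valid with $U/2$ and $\Delta$ reduced by $|\mu|$, and with $\Phi$ shifted by $2\beta\mu w$. In each history, $Q$ is the sum of the winding numbers of its curves. A curve with $w>0$ has at least $w$ doublons at time zero. Pairing it with its reversal, we find that $|\langle Q\rangle|$ is at most $n^2$ times the bound in Eq.~(\ref{winding}). This vanishes as $\beta\to\infty$.

The ground state energy $E_0$ is therefore independent of $\mu$ on $(-\Delta,\Delta)$. The lowest energy $E(Q)$ of $H$ in sector $Q$ obeys $E(Q)-\mu Q\ge E_0$ on this interval, so $E(Q)\ge E_0+\Delta|Q|$.
\end{proof}

At $v=0$ this establishes a Mott gap for $17.42\,t<U\le19.31\,t$, a range not covered by Ref.~\cite{grover26}. At much larger $U$ the gap estimate of that work is the stronger one.

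\section{Results- Finite Lattices and Weak Gradients}

Finally, we consider arbitrary $U>0$ at finite $n$ and $T$, the regime of the simulations. We measure the gradients by the least-squares slopes of the profiles,
\begin{equation}
\Gamma_\sigma=A\sum_iv_i\langle n_{i\sigma}\rangle\Big/\sum_iv_i^2 .
\end{equation}
As $A\to0$, write $\Gamma_\up\simeq\chi A$ and $\Gamma_\dn\simeq-\zeta\chi A$. Thus $\chi$ is the direct response, and $\zeta$ is the ratio of the induced gradient to the direct one.

\begin{theorem}\label{thm:finite}
For all $U,T,A>0$ and all $n$,
\begin{equation}
0<\Gamma_\up+\Gamma_\dn\le A/U .
\label{slopes}
\end{equation}
In the limit $A\to0$ one has $0<\zeta<1$ and
\begin{equation}
\frac{\zeta}{1-\zeta^2}\ge U\chi .
\label{rpa}
\end{equation}
\end{theorem}

The proof uses Gaussian domination, as did Kubo and Kishi\cite{kubo90}, and the upper bound in Eq.~(\ref{slopes}) is a direct consequence of their method. Equation~(\ref{rpa}) comes from optimizing the shift in that method.

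We need the following inequality of Dyson, Lieb and Simon\cite{dyson78}. Let $X,Y,C_i$ be real symmetric matrices and $s_i$ real numbers, and let ${\cal Z}(X,Y,s)$ be the trace of
\[
\exp\Big[X\otimes1+1\otimes Y-\sum_i(C_i\otimes1-1\otimes C_i-s_i)^2\Big].
\]
Then ${\cal Z}(X,Y,s)^2\le{\cal Z}(X,X,0)\,{\cal Z}(Y,Y,0)$.

\begin{proof}
Let $F(u,u')$ be $T$ times the logarithm of the partition function of
\[
K+\sum_i\Big[\frac U2q_i^2-u_i\big(n_{ia}-\tfrac12\big)-u_i'\big(n_{ib}-\tfrac12\big)\Big].
\]
The physical system has $u=0$ and $u'=-v$. The function $F$ is strictly convex and symmetric under $u\leftrightarrow u'$. Write $q_i^2=(q_i-s_i)^2+2s_iq_i-s_i^2$, and apply the quoted inequality to the product of the $a$ and $b$ Fock spaces. This gives
\begin{align}
F(u,u')\le{}&\tfrac12U|s|^2+\tfrac12F(u-Us,u-Us)
\nonumber\\
&+\tfrac12F(u'+Us,u'+Us).
\label{gd}
\end{align}

Set $\varphi(\alpha)=F\big(\frac{\alpha-1}{2}v,-\frac{\alpha+1}{2}v\big)$. This function is even and strictly convex, so $\varphi'(1)=\frac12\sum_iv_i\langle q_i\rangle$ is positive. Equation~(\ref{gd}) with $s=\alpha v/2U$ gives $\varphi(\alpha)-\varphi(0)\le\alpha^2|v|^2/8U$. Hence $\varphi'(1)\le\varphi(2)-\varphi(0)\le|v|^2/2U$. Since $\sum_iv_i=0$, Eq.~(\ref{slopes}) follows.

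With $\hat v=v/|v|$, the definitions of $\chi$ and $\zeta$ give, to second order,
\[
F(\alpha\hat v,\alpha'\hat v)=F(0,0)+\tfrac12\chi(\alpha^2+\alpha'^2)+\zeta\chi\,\alpha\alpha' .
\]
The combinations $\chi_\pm=\chi(1\pm\zeta)$ are positive, being static susceptibilities of nonconstant observables at $T>0$. In Eq.~(\ref{gd}) put $u=-u'=\alpha\hat v$ and $Us=\alpha y\hat v$, and let $\alpha\to0$. For every real $y$,
\begin{equation}
\chi_-\le\frac{y^2}{2U}+\chi_+(1-y)^2 .
\end{equation}
Minimizing over $y$ gives $\chi_-^{-1}\ge\chi_+^{-1}+2U$. This is Eq.~(\ref{rpa}), and it implies $\zeta>0$.
\end{proof}

Mean field theory with a bare response $\chi_0$ gives $\zeta=U\chi_0$ and $\chi=\chi_0/(1-\zeta^2)$, which is Eq.~(\ref{rpa}) with equality. At a given direct response, the true induced gradient is therefore at least as large as this relation predicts. Equation~(\ref{slopes}) shows that the value $U_*\approx6t$ of Ref.~\cite{batrouni17} marks a crossover, beyond which the mismatch is small but not zero.

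\section{Conclusions}

We have shown that the equality of direct and induced gradients becomes a sharp phenomenon on large lattices at low temperature. Once the potential drop exceeds the bandwidth, the outer parts of the system lock at exactly $U_*=8t$. The reason is simple: a down fermion added to a filled up band costs at least $U/2-4t$. Lemma~\ref{lem:plaq} shows that, for $v\ge4t$, no state of many down fermions and up holes preempts this one-particle instability.

Where $|v|\le4t$ we have not determined $U_*$ exactly. This region includes the weak gradients for which $U_*\approx6t$ was reported. There we have the uniform bound $U_*<17.42\,t$ of Theorem~\ref{thm:local}, and the inequalities of Theorem~\ref{thm:finite} at all couplings. Whether $U\ge8t$ suffices there as well remains open. It would require control of the Mott insulator at intermediate coupling. We have not tried to optimize the exponent in Theorem~\ref{thm:threshold} or the prefactors in Theorem~\ref{thm:local}.

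All of the results carry over to attractive interactions. A particle-hole transformation of the down spins changes the sign of $U$, leaves the potential unchanged, and maps $q(x)$ to $\rho_\up(x)-\rho_\dn(x)$. Locking then means that the two density profiles coincide, and its threshold in the zone $|v|>4t$ is $|U|=8t$.

\end{document}
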